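# Intrinsic time gravity, higher curvature superpotentials, and emergence of Einstein's theory with a finite cosmological constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hamiltonian density of Intrinsic Time Gravity can be built from $Q^\dagger Q$, where $Q$ is Klauder's momentric conjugated with the exponential of a superpotential. Ita, Soo and Yu obtained Einstein's Ricci scalar potential from the regularized commutator in this product, together with a cosmological constant that diverges with the cutoff. Here the whole operator is regularized as a sum of squares, and the induced cosmological and Einstein terms are determined for every local superpotential. A necessary and sufficient condition is found for a single coupling to produce Einstein's potential with no cosmological divergence. The solution of lowest order is unique, $\int\sqrt q\,(R_{ij}R^{ij}-\frac98R^2)$, and generic cubic invariants work without tuning. More generally, any local potential can be produced from any local superpotential, to any order in the cutoff, by counterterms whose coefficients vanish with the cutoff. One such counterterm removes a parity-odd divergence of the Chern–Simons term, which is shown to occur for generic regulators. On a lattice the same potentials are obtained from positive self-adjoint Hamiltonians.

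## I. Introduction and framework of intrinsic time gravity

In Intrinsic Time Gravity (ITG) [1] the state of a spatially closed universe obeys a Schrödinger equation, with the logarithm of the volume serving as time. The Hamiltonian is

$$H_{\rm Phys}=\frac1\beta\int\bar H\,d^3x,\qquad \bar H^2=\bar\pi^i_j\bar\pi^j_i+qU. \tag{1}$$

Here $q$ is the determinant of the spatial metric $\mathbf q=(q_{ij})$, and $\bar\pi^i_j$ is Klauder's traceless momentric [2], which generates local $SL(3,R)$ transformations of the metric. Einstein's theory has $\beta^2=\frac16$ and the potential

$$U_E=-\frac{R-2\Lambda}{(2\kappa)^2}. \tag{2}$$

ITG adds $g^2\hbar^2C^{ij}C_{ij}$ to $U_E$, where $C^{ij}=\varepsilon^{imn}\nabla_m(R^j_n-\frac14R\delta^j_n)$ is the Cotton–York tensor. It is the gradient of the Chern–Simons functional $W_{CS}$.

Ita, Soo and Yu [3] proposed to derive this potential from

$$\bar H^2=Q^{\dagger i}_jQ^j_i+q\mathcal K,\qquad Q^i_j=e^{W_T}\bar\pi^i_je^{-W_T},\qquad \mathcal K\ge0, \tag{3}$$

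with $W_T=\alpha\int\sqrt q\,R+gW_{CS}$. They regularized the commutator of $Q^\dagger$ and $Q$ at heat time $\epsilon$, and found the Ricci scalar term of (2) when $\alpha\propto\epsilon^{3/2}$. Later work relies on this construction for the positive form of the Hamiltonian [4].

The construction leaves three matters open. The induced $\Lambda$ grows as $1/\epsilon$, and its cancellation is left to the zero point energy of matter. Only the commutator is regularized, so the regularized operator is not itself a sum of squares. Finally, only a few superpotentials are examined, and those of fourth or higher order in the curvature are reported to lead away from Einstein's theory.

The objective of this work is to settle these matters. A *local scalar* will mean a polynomial in the Ricci tensor and its covariant derivatives, contracted with $q^{ij}$ and $\varepsilon^{ijk}$. Its *weight* is the number of derivatives of the metric in it. A *local functional* is a linear combination of $W_{CS}$, which has weight 3, and integrals of local scalars. Space is a closed oriented three-manifold. The results are the following.

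1. Two numbers $u,v$ are attached to each local functional of even weight. With a single coupling, $U_E$ emerges with finite $\kappa$ and $\Lambda$ if and only if $u=0$ and $v\ne0$. The cosmological constant then keeps its bare value (Sec. III).
2. Any local functional can be completed by vanishing counterterms so that the potential equals any prescribed local scalar, to any order in $\epsilon$ (Sec. IV).
3. Every local potential is also the continuum limit of the potentials of positive self-adjoint lattice Hamiltonians of the form (3) (Sec. V).

As in [3], a limit always means the limit of the potential at a fixed smooth metric.

## II. Smeared momentric and Hamiltonian density

Let $h$ be a traceless symmetric tensor field. The smeared momentric $\int h^j_i\bar\pi^i_j\,d^3y$ acts as $-i\hbar D_h$, where $D_h$ is the derivative at $t=0$ along the curve $\mathbf q\,e^{th}$. The volume element is constant on this curve. The antisymmetric components of the momentric leave the metric fixed and do not contribute to (1). For a local functional $W$ write

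$$D_hW=\int\sqrt q\;h\cdot G,\qquad D_h^2W=\int\sqrt q\;h\cdot\mathcal Mh, \tag{4}$$

where the dot denotes full contraction. Thus $G$ is the traceless gradient of $W$, and the differential operator $\mathcal M$ is its linearization.

The regulator is the heat kernel of

$$L=-\nabla^2+\xi R+\zeta E \tag{5}$$

on traceless symmetric tensors. Here $Eh$ is the symmetric traceless part of $\bar R^i_kh^k_j$, $\bar R_{ij}$ is the traceless Ricci tensor, and $\xi,\zeta$ are arbitrary real numbers. The Lichnerowicz Laplacian $\Delta_L$ is the case $(\xi,\zeta)=(1,6)$.

Choose an orthonormal basis $e_1,\dots,e_5$ of traceless symmetric tensors at $x$, and set $f_A(y)=e^{-\epsilon L/2}(y,x)e_A$ and $D_A=D_{f_A}$. Both factors in (3) are then smeared:

$$\bar H^2_\epsilon(x)=q\Big(\sum_AQ_A^\dagger Q_A+\mathcal K\Big),\qquad Q_A=-i\hbar\,e^{W_T}D_Ae^{-W_T},\qquad Q_A^\dagger=-i\hbar\,e^{-W_T}D_Ae^{W_T}. \tag{6}$$

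The kernels stand to the left of both functional derivatives, which is the ordering of [5,6]. Expression (6) is covariant and independent of the basis. In the continuum the dagger is formal, as it is in [3]; true adjoints appear in Sec. V.

With $\Delta_\epsilon=\sum_AD_A^2$, multiplying out gives $\bar H^2_\epsilon=q(-\hbar^2\Delta_\epsilon+U_\epsilon)$. The first term is the regularized kinetic operator and does not depend on $W_T$. The potential is

$$U_\epsilon=\hbar^2\Delta_\epsilon W_T+\hbar^2\big|e^{-\epsilon L/2}G_T\big|^2+\mathcal K, \tag{7}$$

where $G_T$ is the traceless gradient of $W_T$. The middle term has an asymptotic expansion with local coefficients, because $e^{-\epsilon L/2}G\sim\sum_n(-\epsilon L/2)^nG/n!$. The first term is the commutator. It is linear in the superpotential, with

$$\Delta_\epsilon W(x)=\sum_A\int\sqrt q\;f_A\cdot\mathcal Mf_A={\rm tr}\big(e^{-\epsilon L/2}\mathcal M\,e^{-\epsilon L/2}\big)(x,x). \tag{8}$$

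To expand (8) we use the following standard facts [7]. In normal coordinates $y$ about $x$ and a radially parallel frame,

$$e^{-tL}(y,x)\sim(4\pi t)^{-3/2}e^{-|y|^2/4t}\sum_{n\ge0}t^n\Phi_n(y),\qquad \Phi_0(0)=1. \tag{9}$$

This expansion may be differentiated any number of times, and away from $y=0$ the kernel and its derivatives are smaller than any power of $t$. The Taylor coefficients of degree $d$ of $\Phi_n$ are universal curvature polynomials of weight $2n+d$.

Let $W$ have weight $w$. In the coefficient of $\partial^l$ in $\mathcal M$, the Taylor coefficients of degree $d$ have weight $w-l+d$. In $\sqrt q$ they have weight $d$. Insert all these Taylor series in (8) and put $y=\sqrt\epsilon\,z$. A term of total weight $j$ is then a Gaussian integral multiplied by $\epsilon^{(j-w-3)/2}$. The number of factors $z$ and $\partial_z$ in it has the parity of $j-w$, so it vanishes when $j-w$ is odd. The sum of the terms of weight $j$ is independent of the oriented frame at $x$, and is therefore a local scalar $A_j$. Hence, uniformly in $x$,

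$$\Delta_\epsilon W\sim\epsilon^{-(w+3)/2}\sum_{j\equiv w\ ({\rm mod}\ 2)}\epsilon^{j/2}A_j . \tag{10}$$

If $\mathcal M$ has even order $d$ and principal symbol $\mathcal M_d(x,k)$, the same rescaling identifies the leading term:

$$\Delta_\epsilon W=\int\frac{d^3k}{(2\pi)^3}\,e^{-\epsilon k^2}\,{\rm tr}\,\mathcal M_d(x,k)+O\big(\epsilon^{-(d+1)/2}\big). \tag{11}$$

There are few local scalars of low weight. Those of weight 0 and 2 are the multiples of $1$ and $R$. A scalar of odd weight can be written with exactly one $\varepsilon^{ijk}$, so by the symmetry of $R_{ij}$ there are none of weight 1 or 3. At weight 5, a contraction of $\varepsilon$ with $\nabla\nabla\nabla R_{ij}$ contains a commutator of derivatives and reduces to terms quadratic in the curvature. The only such term is $\varepsilon^{ijk}R_{il}\nabla_jR^l_k=C^{ij}R_{ij}$.

## III. Heat kernel expansion, and emergence of Einstein's theory without a vacuum divergence

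Let $W$ have even weight $2m\ge2$. The first two coefficients in (10) are universal multiples of $1$ and $R$, so they can be read off on the unit three-sphere. There $R=6$, $E=0$, and homogeneity gives $2\pi^2\Delta_\epsilon W={\rm Tr}(\mathcal Me^{-\epsilon L})$.

Traceless symmetric tensors on the sphere split into three families [8]. These are the transverse tensors (T), the Lie derivatives of the metric along transverse vectors (V), and the traceless parts of $\nabla_i\nabla_j\phi$ with $-\nabla^2\phi=\mu\phi$ (S). Each family is labelled by $\mu=n^2-1$ with $n\ge3$.

| family | multiplicity | $\Delta_L$ | $\delta\bar R_{ij}$ | $\Vert\delta R\Vert^2/\Vert h\Vert^2$ |
|---|---|---|---|---|
| T | $2(\mu-3)$ | $\mu+4$ | $\frac12\mu h_{ij}$ | $0$ |
| V | $2\mu$ | $\mu+1$ | $0$ | $0$ |
| S | $\mu+1$ | $\mu$ | $-\frac16\mu h_{ij}$ | $\frac23\mu(\mu-3)$ |

The norms are $L^2$ norms. The last two columns follow from $\delta R=\nabla^i\nabla^jh_{ij}$ and from the fact that $\delta\bar R_{ij}$ is the traceless part of $\frac12\Delta_Lh_{ij}+\nabla_{(i}\nabla^kh_{j)k}-2h_{ij}$. For the S family one uses $\nabla^kh_{jk}=-\frac23(\mu-3)\nabla_j\phi$ and $\|h\|^2=\frac23\mu(\mu-3)\|\phi\|^2$.

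By isotropy $G$ vanishes on the sphere, so its linearization $\mathcal M$ annihilates the Lie derivatives V. The operator $\mathcal M$ has order at most $2m$ and is built from $\nabla$ and the metric alone. Commuting derivatives therefore reduces its action on T and S to multiplication by polynomials,

$$\lambda_T=t_0\mu^m+t_1\mu^{m-1}+\dots,\qquad \lambda_S=s_0\mu^m+s_1\mu^{m-1}+\dots. \tag{12}$$

For $\xi=1$ we obtain

$$2\pi^2\Delta_\epsilon W=\sum_{n\ge3}\big[2(\mu-3)\lambda_Te^{-4\epsilon}+(\mu+1)\lambda_S\big]e^{-\epsilon\mu}, \tag{13}$$

and for other $\xi$ the sum is multiplied by $e^{-6(\xi-1)\epsilon}$. By Poisson summation, $J_p=\sum_{n\ge3}\mu^pe^{-\epsilon\mu}$ differs from the corresponding integral over $n>0$ by a bounded amount. For $p\ge1$ this gives

$$J_p=\tfrac12\Gamma(p+\tfrac12)\,\epsilon^{-p-1/2}-\tfrac14\Gamma(p-\tfrac12)\,\epsilon^{-p+1/2}+\dots .$$

To order $\epsilon^{-m-1/2}$, the right side of (13) is

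$$(2t_0+s_0)J_{m+1}+(2t_1+s_1-6t_0+s_0)J_m-8t_0\,\epsilon J_{m+1}.$$

Comparison with (10) yields, for every smooth metric,

$$\Delta_\epsilon W=\frac{\Gamma(m+\frac12)}{4\pi^2\epsilon^{m+1/2}}\left[\frac{(2m+1)u}{2\epsilon}+\frac v6R+O(\epsilon)\right], \tag{14}$$

where

$$u=2t_0+s_0,\qquad v=2t_1+s_1+\tfrac12s_0-(8m+11)t_0-3(2m+1)(\xi-1)u. \tag{15}$$

The number $u$ is independent of $\xi$ and $\zeta$, and so is $v$ whenever $u=0$.

Now take $W_T=\gamma(\epsilon)W$ with $\gamma$ bounded and $\mathcal K$ fixed. Suppose that $u=0$ and $v\ne0$, and choose

$$\gamma=-\frac{24\pi^2\,\epsilon^{m+1/2}}{\Gamma(m+\frac12)\,v\,\hbar^2(2\kappa)^2}. \tag{16}$$

The middle term of (7) is $O(\gamma^2)$, and (14) gives

$$U_\epsilon=\mathcal K-\frac R{(2\kappa)^2}+O(\epsilon). \tag{17}$$

Conversely, let $W$ have any weight $w$, and suppose that $U_\epsilon\to U_E$ for all metrics, with $\kappa$ and $\Lambda$ finite. Consider metrics of constant curvature near $x$. Then $G=0$ near $x$, the $A_j$ of odd weight vanish at $x$ by reflection symmetry, and $A_{2l}=c_lR^l$. Up to terms smaller than any power of $\epsilon$,

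$$U_\epsilon(x)-\mathcal K\sim\hbar^2\gamma\,\epsilon^{-(w+3)/2}\sum_lc_l(\epsilon R)^l .$$

If all $c_l$ vanish, which is the case for odd $w$, the limit is zero. Otherwise let $c_l$ be the first nonzero coefficient. Convergence for one $R\ne0$ forces $\gamma\epsilon^{\,l-(w+3)/2}$ to converge, and the limit is then a multiple of $R^l$ for all $R$. This agrees with $U_E-\mathcal K$ only if $l=1$. We have shown:

*A local functional $W$ of definite weight, with one bounded coupling and fixed $\mathcal K$, produces Einstein's potential with finite $\kappa$ and $\Lambda$ if and only if its weight is even, $u=0$ and $v\neq0$. In that case $2\Lambda/(2\kappa)^2=\mathcal K$, for every regulator (5).*

The criterion is easy to evaluate. For $\int\sqrt q\,R$ one has $G=-\bar R$, so $\mathcal Mh=-\delta\bar R$. Since the volume element is fixed, on the sphere

$$D_h^2\!\int\!\sqrt q\,R^k=k(k-1)6^{k-2}\|\delta R\|^2+k\,6^{k-1}D_h^2\!\int\!\sqrt q\,R,\qquad D_h^2\!\int\!\sqrt q\,R^k\,\bar R\cdot\bar R=2\cdot6^k\|\delta\bar R\|^2 .$$

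This gives the following values, with $v$ taken at $\xi=1$.

| integrand | $m$ | $\lambda_T$ | $\lambda_S$ | $u$ | $v$ |
|---|---|---|---|---|---|
| $R$ | 1 | $-\frac12\mu$ | $\frac16\mu$ | $-\frac56$ | $\frac{115}{12}$ |
| $\bar R\cdot\bar R$ | 2 | $\frac12\mu^2$ | $\frac1{18}\mu^2$ | $\frac{19}{18}$ | $-\frac{485}{36}$ |
| $R^2$ | 2 | $-6\mu$ | $\frac43\mu^2-2\mu$ | $\frac43$ | $-\frac{40}3$ |
| $R^3$ | 3 | $-54\mu$ | $24\mu^2-54\mu$ | $0$ | $24$ |
| $R\,\bar R\cdot\bar R$ | 3 | $3\mu^2$ | $\frac13\mu^2$ | $0$ | $\frac{19}3$ |
| $\bar R^i_j\bar R^j_k\bar R^k_i$ | 3 | $0$ | $0$ | $0$ | $0$ |

The first row gives $\Delta_\epsilon\int\sqrt q\,R=(4\pi\epsilon)^{-3/2}\big(-\frac5{4\epsilon}+\frac{115}{72}R+\dots\big)$. These are the two coefficients found in [3], up to the sign convention for $\alpha$. Since $u\ne0$, no choice of $\xi$, $\zeta$ and $\alpha(\epsilon)$ removes the cosmological divergence while keeping the Einstein term.

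At weight 4 the two quadratic invariants span all local functionals. The condition $u=0$ selects, up to normalization,

$$W_*=\int\sqrt q\,\Big(\bar R\cdot\bar R-\frac{19}{24}R^2\Big)=\int\sqrt q\,\Big(R_{ij}R^{ij}-\frac98R^2\Big), \tag{18}$$

for which $v=-\frac{485}{36}+\frac{19}{24}\cdot\frac{40}3=-\frac{35}{12}\ne0$. Thus *$W_*$ is the unique superpotential of lowest weight from which Einstein's potential emerges with a finite cosmological constant*. Explicitly,

$$\Delta_\epsilon W_*=-\frac{35}{48}\,\frac{R+O(\epsilon)}{(4\pi)^{3/2}\epsilon^{5/2}},\qquad \gamma_*=\frac{384\,\pi^{3/2}\epsilon^{5/2}}{35\,\hbar^2(2\kappa)^2}. \tag{19}$$

Beyond quadratic order no relation between couplings is needed. If a monomial has $k$ curvature factors, each term of its second variation leaves at least $k-2$ of them unvaried. The order of $\mathcal M$ is then at most $2m-2(k-2)$. Consequently $u=0$ for $k\ge3$, and $u=v=0$ for $k\ge4$.

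The cubic integrand $a_1R^3+a_2R\,\bar R\cdot\bar R+a_3\bar R^i_j\bar R^j_k\bar R^k_i$ therefore yields (17) whenever $72a_1+19a_2\ne0$. Solutions exist at every higher even weight as well. For $m\ge4$ the functional $\int\sqrt q\,R^2(-\nabla^2)^{m-3}R$ has $\lambda_T=0$ and $\lambda_S=16\mu^{m-2}(\mu-3)$, so that $u=0$ and $v=16$.

Different weights can also be combined. Let $W_T=\sum_m\epsilon^{m+1/2}W_m$ be any finite sum in which $W_m$ has weight $2m$ and is at least cubic in the curvature. By (14), $U_\epsilon$ tends to $\mathcal K$ plus a constant multiple of $R$. The constant depends only on the cubic terms, and the terms of fourth and higher order drop out.

## IV. General potentials, and the Cotton–York term

The mechanism is not restricted to the Ricci scalar. Let $V$ be any local scalar whose curvature factors each carry at most $r$ covariant derivatives. Choose an integer $p$ with $2p>r$, and define

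$$W_V=\int\sqrt q\;VZ^2,\qquad Z=(\nabla^2)^pR. \tag{20}$$

Its second variation is

$$D_h^2W_V=\int\sqrt q\,\big[\,2V(\delta Z)^2+2VZ\,\delta^2Z+4Z\,\delta V\,\delta Z+Z^2\delta^2V\,\big].$$

The total number of derivatives on the two factors of $h$ is at most $4p+4$, $2p+2$, $2p+r+4$ and $2r+4$ in the four terms respectively. Only the first term contributes to the principal symbol.

The highest part of $\delta Z$ is $(\nabla^2)^p\nabla^i\nabla^jh_{ij}$, and $\sum_A(k^ik^je_{Aij})^2=\frac23|k|^4$. The trace of the principal symbol is therefore $\frac43V|k|^{4p+4}$, and (11) gives

$$\Delta_\epsilon W_V=\frac{N_p}{\epsilon^{2p+7/2}}\,\big[V+O(\epsilon)\big],\qquad N_p=\frac{\Gamma(2p+\frac72)}{3\pi^2}. \tag{21}$$

With the single term $W_T=\epsilon^{2p+7/2}W_V/(\hbar^2N_p)$, the potential is $\mathcal K+V+O(\epsilon)$.

This can be iterated. Fix a local functional $W_0$ and a local scalar $U$, the desired potential. Suppose that $W_T$ is $W_0$ plus finitely many local functionals multiplied by positive integer powers of $\epsilon^{1/2}$. By (7) and (10), $U_\epsilon-U$ has an expansion in powers of $\epsilon^{1/2}$ with local coefficients. Let its first term be $\epsilon^\nu V$, where $\nu$ may be negative. Choose $p$ so large that $2p>r$ and $\nu+2p+\frac72>0$, and replace

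$$W_T\ \longrightarrow\ W_T-\frac{\epsilon^{\nu+2p+7/2}}{\hbar^2N_p}\,W_V. \tag{22}$$

By (21), the commutator term in (7) changes by $-\epsilon^\nu V+O(\epsilon^{\nu+1})$. Since $G_T$ stays bounded as $\epsilon\to0$, the middle term changes by $O(\epsilon^{\nu+2p+7/2})$. The exponent $\nu$ is thus raised by at least $\frac12$, and $W_T$ keeps the assumed form. Starting from $W_T=W_0$, finitely many steps give the following result.

*For every local functional $W_0$, local scalar $U$, constant $\mathcal K$, regulator (5) and integer $N$, there are finitely many local functionals $W_j$ such that $W_T=W_0+\sum_{j\ge1}\epsilon^{j/2}W_j$ gives $U_\epsilon=U+O(\epsilon^N)$.*

In particular, no higher curvature invariant in $W_0$ prevents the emergence of Einstein's potential.

The case $W_0=gW_{CS}$ is the one relevant to ITG. Here $G=gC$ and $w=3$, so (10) and the list of scalars in Sec. II give

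$$\Delta_\epsilon W_{CS}=b\,\epsilon^{-1/2}\,C^{ij}R_{ij}+O(\epsilon^{1/2}), \tag{23}$$

where the number $b$ depends only on the regulator. The unsmeared commutator $[\bar\pi^i_j,C^j_i]$ vanishes [3], but $b$ in general does not.

To see this, note that $E$ has weight 2, so $b$ is a polynomial in $\zeta$ of degree at most two. In its $\zeta^2$ term the two factors of $E$ take up four of the five units of weight. That term can therefore be computed on a flat torus, with the tensor $\bar R_{ij}$ inside $E$ treated as an independent field.

Take this field to be a real wave of helicity two and wave vector $P$. Then $E=E_+e^{iP\cdot x}+E_+^\dagger e^{-iP\cdot x}$, where $E_+\neq0$, $[\hat P\cdot J,E_+]=2E_+$, and $J$ denotes the spin-two rotation generators. The linearized Cotton–York tensor has the symbol $\mathcal M(k)=\pm\frac12|k|^3(\Pi_2-\Pi_{-2})$. Here $\Pi_{\pm2}$ are the helicity projectors about $k$, and the sign depends on the orientation. By Duhamel's formula, the coefficient of $\zeta^2$ in ${\rm Tr}(\mathcal Me^{-\epsilon L})$, per unit volume, is

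$$\epsilon^2\!\int\!\frac{d^3k}{(2\pi)^3}\int_0^1\!d\sigma\,(1-\sigma)\,e^{-\epsilon(1-\sigma)k^2}\,{\rm tr}\,\mathcal M(k)\Big(E_+^\dagger E_+e^{-\epsilon\sigma(k+P)^2}+E_+E_+^\dagger e^{-\epsilon\sigma(k-P)^2}\Big).$$

Its part linear in $P$ is

$$-\frac{\epsilon^3}3\int\frac{d^3k}{(2\pi)^3}\,e^{-\epsilon k^2}\,(k\cdot P)\,{\rm tr}\big(\mathcal M(k)[E_+^\dagger,E_+]\big). \tag{24}$$

The angular average of $\hat k^a(\Pi_2-\Pi_{-2})$ is proportional to $J^a$ by rotational covariance, and tracing with $J^a$ fixes the factor as $\frac4{30}$. Moreover,

$${\rm tr}\big(\hat P\cdot J\,[E_+^\dagger,E_+]\big)=-2\,{\rm tr}\,E_+^\dagger E_+\ne0.$$

So (24) is a nonzero multiple of $\epsilon^{-1/2}$. *For each $\xi$, the divergence (23) is present for all but at most two values of $\zeta$.*

Whatever the value of $b$, one step of (22) with $p=1$ removes this divergence. Combining it with (19), take

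$$W_T=gW_{CS}+\gamma_*W_*-\frac{g\,b\,\epsilon^5}{N_1}\int\sqrt q\;C^{ij}R_{ij}\,(\nabla^2R)^2 . \tag{25}$$

The Hamiltonian density (6) becomes

$$\bar H^2_\epsilon=q\left[-\hbar^2\Delta_\epsilon+g^2\hbar^2C^{ij}C_{ij}-\frac{R-2\Lambda}{(2\kappa)^2}+O(\epsilon^{1/2})\right],\qquad \Lambda=2\kappa^2\mathcal K. \tag{26}$$

This is the Hamiltonian density of ITG, with a finite cosmological constant and with no matter fields invoked.

The value of $b$ has not been computed here, but there is a fully explicit alternative which does not need it. Equation (26), with error $O(\epsilon)$, also follows from (19) and (21) for

$$W_T=\gamma_*W_*+\frac{g^2\epsilon^{11/2}}{N_1}\int\sqrt q\;C^{ij}C_{ij}(\nabla^2R)^2,\qquad N_1=\frac{315}{32\,\pi^{3/2}} . \tag{27}$$

## V. Lattice regularization, and self-adjoint Hamiltonians

The same potentials can be obtained with true adjoints. Let space be a torus, with coordinates in which $q=1$, and introduce a cubic lattice of spacing $a$. Each site $x$ carries a unimodular positive matrix $\mathbf q_x\in SL(3,R)/SO(3)$. This space has the invariant metric ${\rm tr}(\mathbf q^{-1}d\mathbf q)^2$, and the Hilbert space is $L^2$ of the product of the invariant measures.

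The momentric at $x$ is $a^{-3}$ times the generator of the group action. Its Casimir is $-\hbar^2a^{-6}\Delta_x$, where $\Delta_x$ is the Laplace–Beltrami operator in $\mathbf q_x$. Let $\nabla_x$ be the corresponding gradient. For smooth real $W_T$, Eq. (3) reads

$$\bar H^2(x)=-\hbar^2a^{-6}\Delta_x+U_a(x),\qquad U_a(x)=\hbar^2a^{-6}\big(\Delta_xW_T+|\nabla_xW_T|^2\big)+\mathcal K. \tag{28}$$

On smooth compactly supported states, integration by parts gives

$$\langle\Psi|\bar H^2(x)|\Psi\rangle=\hbar^2a^{-6}\|\nabla_x\Psi-\Psi\nabla_xW_T\|^2+\mathcal K\|\Psi\|^2\ge0 .$$

The Friedrichs extension of $\bar H^2(x)$ is therefore self-adjoint and nonnegative, and it has a nonnegative square root $\bar H(x)$. The sum $\beta^{-1}a^3\sum_x\bar H(x)$ is a finite sum of closed nonnegative forms whose domains contain these states. It defines a nonnegative self-adjoint $H_{\rm Phys}$.

Let $V$ be a local scalar, and choose an integer $\ell\geq1$ such that $V$ contains only partial derivatives of the metric of order less than $\ell$. Let $V_y$ be obtained by replacing these derivatives with difference quotients at the site $y$. With $\hat 1$ the unit vector along the first axis, define

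$$Z_y=\sum_{j=0}^\ell(-1)^{\ell-j}\binom\ell j\mathbf q_{y+ja\hat 1},\qquad w_y={\rm tr}\big[(\mathbf q_y^{-1}Z_y)^2\big],\qquad W_T=\frac{a^6}{10\binom{2\ell}\ell\hbar^2}\sum_yV_yw_y. \tag{29}$$

Evaluate (28) on the lattice values of a smooth metric. Then $Z_y=O(a^\ell)$, so $w_y=O(a^{2\ell})$ and $\nabla_xw_y=O(a^\ell)$. The leading part of $\Delta_xw_y$ arises when one derivative falls on each factor $Z_y$. Summing over the five directions gives $\Delta_xw_y=10\binom\ell j^2+O(a)$ for $x=y+ja\hat 1$ with $0\le j\le\ell$, and zero for other $x$.

Each derivative of $V_y$ with respect to $\mathbf q_x$ costs at most a factor $a^{1-\ell}$. Hence

$$\Delta_x(V_yw_y)=V_y\,\Delta_xw_y+O(a).$$

Only a bounded number of sites $y$ contribute for a given $x$, and for these $V_y=V(x)+O(a)$. Also $\nabla_xW_T=O(a^{6+\ell})$. Using $\sum_j\binom\ell j^2=\binom{2\ell}\ell$, we find

$$U_a(x)=\mathcal K+V(x)+O(a). \tag{30}$$

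Thus *every local potential, including that of (26), is the limit of the potentials of nonnegative self-adjoint Hamiltonians of the form (3).* The lattice breaks spatial diffeomorphism invariance, which the potential regains in the limit.

## VI. Further remarks

It is stated in [3] that $\int\sqrt q\,R^3$ produces no term linear in $R$. The table in Sec. III shows that it does. The term comes from the part $3\nabla^i\nabla^jR^2$ of the gradient, whose linearization has a principal symbol with trace $4R|k|^4$. By (11) this gives

$$\Delta_\epsilon\int\sqrt q\,R^3=15(4\pi)^{-3/2}\epsilon^{-7/2}\,[R+O(\epsilon)],$$

which agrees with $v=24$ and checks the sphere calculation independently.

Heat kernel point splitting of the Wheeler–DeWitt operator was developed in [5,6], following Mansfield's treatment of Yang–Mills theory, and was also used in [9]. The closest precedent for Sec. III is due to Maeda and Sakamoto [6], who evaluated the point-split operator on the linear and quadratic curvature functionals. With the indefinite DeWitt supermetric, they found that $\int\sqrt q\,R^2$ has no constant term. That cancellation involves the trace mode, which is absent from the positive kinetic operator of ITG. Here $\int\sqrt q\,R^2$ has $u\neq0$, and (18) takes its place.

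It is also noted in [6,10] that at a given weight there are more local scalars than local functionals, since total derivatives integrate to zero. In their finite-part prescription this obstructs the order by order construction of local solutions. The construction (22) avoids the obstruction by using functionals of higher weight with cutoff-dependent couplings. Retaining only the most singular part of a functional Laplacian, as (21) does, is akin to Lévy's Laplacian [11].

Conjugation with $e^{W}$ goes back to Witten [12], and its classical counterpart in gravity is Hořava's detailed balance condition [13]. Classically that condition strongly constrains the potential, and it ties the Einstein term to a cosmological constant which is far too large [14]. Sections IV and V show that, once couplings may depend on the cutoff, the quantum form (3) does not constrain the limiting potential at all. What singles out Einstein's potential is the more restrictive setting of Sec. III, where $R$ is the only scalar of weight two and so is the first term after the constant.

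Two limitations should be stated. First, positivity at finite cutoff does not imply positivity of the limiting Hamiltonian, since (30) allows a negative constant potential. The expansions hold at fixed smooth metrics and say nothing about metrics that vary on the cutoff scale. No convergence of spectra or of time evolution is claimed, and the same restriction applies to [3]. Second, Eq. (26) shows that the commutator which generates Newton's constant need not renormalize $\Lambda$. It does not explain the observed value of $\mathcal K$, and it does not include the zero point energy of matter.
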